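\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathcal{T}}
\def\ee{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}

\title{The bandwidth of random trees, labelled and unlabelled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines the limit law of the bandwidth of random trees.
Divided by $\sqrt n$, the bandwidth converges to a multiple of the least
Lipschitz constant of a measure-preserving map from the continuum random
tree to $[0,1]$. Moments and tails are estimated as well. This gives an
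asymptotic equivalent for the average bandwidth, which Odlyzko and Wilf
bounded in 1987. The results follow from a general theorem: for graphs
of dimension larger than one, in a suitable covering sense, the bandwidth
is asymptotically determined by the scaling limit. The theorem also gives
limit laws for random quadrangulations and supercritical percolation, and
a polynomial-time algorithm that finds asymptotically optimal layouts in
all these models. The proof folds Lipschitz maps at random, one scale at
a time.
\end{abstract}

\section{Introduction}

Number the vertices of a graph $G$ by distinct integers and record the
largest difference between two neighbours. The least value that can be
achieved is the \emph{bandwidth} $b(G)$. It measures how tightly the
nonzero entries of the adjacency matrix can be packed around the
diagonal. Our subject is the bandwidth of a large random tree. The leading
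example is the tree $Y_n$ drawn uniformly among the binary, non-plane,
unlabelled rooted trees with $n$ leaves.

The first global parameter of random trees to be understood was the
height. R\'enyi and Szekeres~\cite{RS} found its theta law for labelled
trees, and Flajolet and Odlyzko~\cite{FO} treated simple varieties.
Broutin and Flajolet~\cite{BF} showed that the same law governs $Y_n$,
despite the symmetries, and Drmota and Gittenberger~\cite{DG} analysed
unlabelled trees with unrestricted degrees. Behind these works lay the
question of how far a single continuous object, Aldous's continuum random
tree $\T$~\cite{A2,A3}, accounts for the large-scale behaviour of all such
families. Convergence of unlabelled trees to $\T$ has since been
proved by Marckert and Miermont~\cite{MM}, Haas and Miermont~\cite{HM},
Panagiotou and Stufler~\cite{PS}, and Stufler~\cite{St}. This settles the
parameters that are visibly continuous functions of the metric.

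Bandwidth is not one of them. A layout has to respect every single edge,
and edges disappear in the scaling limit. No recursive description is at
hand either: bandwidth is NP-hard to compute on trees of maximum degree
three~\cite{GGJK}, and NP-hard to approximate on trees within any
constant factor~\cite{DFU}. Odlyzko and Wilf~\cite{OW} compared it with
the height and the width, and placed its average over labelled trees
between $c\sqrt n$ and $C\sqrt{n\log n}$. Later estimates of the
width~\cite{CM,ADJ,PS} remove the logarithm and cover unlabelled trees.
For supercritical percolation, growth rates of layout costs are due to
Penrose~\cite{Pe}. To our knowledge, nothing beyond the order of
magnitude of the bandwidth was known in any of these models.

We prove that
\[
\frac{b(Y_n)}{\sqrt n}\Longrightarrow \lambda\sqrt2\;\Lambda,
\qquad
\Lambda:=\inf\bigl\{\Lip(f):\ f\colon\T\to[0,1]\text{ is measure-preserving}\bigr\},
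\]
where $\lambda\doteq1.13003$ is the constant of~\cite{BF}. The same
variable $\Lambda$ governs labelled trees, simple varieties, and
unlabelled trees with arbitrary degree restrictions, rooted or not
(Theorems~\ref{th:trees} and~\ref{th:moments}). This is an instance of
our main result, Theorem~\ref{th:main}, which shows that bandwidth passes
to the scaling limit for general graphs of dimension larger than one. It
applies equally to layouts in $\Z^k$ when the dimension exceeds $k$. We
deduce that a random quadrangulation has bandwidth of order $n^{3/4}$,
with a limit law read off the Brownian sphere (Theorem~\ref{th:maps}),
and that the bandwidth of a supercritical percolation cluster obeys a law
of large numbers (Theorem~\ref{th:perc}). In all these cases a layout
within a factor $1+o(1)$ of the optimum can be found in polynomial time
(Theorem~\ref{th:algo}). The statements are in~\S\ref{sec:asy}.

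Random Lipschitz maps assembled from many scales were introduced into the
bandwidth problem by Feige~\cite{Fe}; see Gupta~\cite{Gu} for trees, and
Krauthgamer and Lee~\cite{KL} for layouts in lattices. A qualitative
counterpart is the theorem of Keleti, M\'ath\'e and Zindulka~\cite{KMZ}
that a compact space of Hausdorff dimension larger than $k$ has a
Lipschitz map onto $[0,1]^k$. These constructions give away at least
constant factors, which a limit law cannot afford. The new ingredient here
is a perturbation that starts from an \emph{arbitrary} map and carries its
density bound to the next smaller scale with a summable loss.

\section{Trees and layouts}\label{sec:basics}

\emph{Layouts.} Graphs are finite and connected, with at least two
vertices. We write $|G|$ for the number of vertices and $B(x,r)$ for
closed balls. Fix an integer $k\ge1$. The space $\R^k$ carries the
supremum norm, and a \emph{cube of side $s$} is a translate of $[0,s)^k$.
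A \emph{layout} is an injection $\pi$ of the vertices into $\Z^k$, and its
\emph{dilation} is the maximum of $|\pi(u)-\pi(v)|$ over the edges $uv$.
The least dilation is $b_k(G)$, so that $b_1=b$.

\medskip
\emph{Spaces.} A \emph{space} $X$ is a complete separable metric space
with a Borel probability measure $\mu$. For $D\ge1$, the space $G/D$ is
the vertex set of $G$, with the graph distance divided by $D$ and the
uniform measure. The Gromov--Prokhorov distance between two spaces is the
infimum of the Prokhorov distance between their measures, over isometric
embeddings into a common metric space. Convergence of spaces refers to
this distance. Random spaces $X_n$ converge in law to $X$ if and only if,
for each $j$, the matrix of distances between $j$ independently sampled
points converges in law~\cite{GPW,Lo}. Set
\[
\beta(G,D):=\frac{D\,b_k(G)}{|G|^{1/k}},\qquad
\Lambda_k(X):=\inf\bigl\{\Lip(f):\ f\colon X\to\R^k,\ f_*\mu\le\Leb\bigr\},
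\]
with $\inf\emptyset=\infty$. If $k=1$ and $f_*\mu\le\Leb$, the
distribution function of $f_*\mu$ is $1$-Lipschitz, and composing with it
makes the image measure uniform on $[0,1]$. Hence $\Lambda=\Lambda_1(\T)$.
We normalize $\T$ as the tree coded by $2\ee$, where $\ee$ is the standard
Brownian excursion.

\medskip
\emph{Dimension.} Fix $\alpha>k$ and $M\ge1$. For $A\ge1$, call the pair
$(G,D)$ \emph{$A$-spread} if for each real $r\ge1$ there is a family
$(U_i)$ of sets of vertices such that
\begin{itemize}
\item[(a)] every ball of radius $r$ is contained in some $U_i$;
\item[(b)] every vertex belongs to at most $M$ of the $U_i$;
\item[(c)] $|U_i|\le A\,|G|\,(r/D)^\alpha$ for all $i$.
\end{itemize}
Taking $r=1$ shows that such a pair satisfies
\begin{equation}\label{eq:size}
|G|\ge D^\alpha/A .
\end{equation}
For planar graphs, the condition is only a bound on volumes.

\begin{lemma}\label{lem:planar}
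There are absolute constants $M,c_0$ such that a planar graph satisfying
\begin{equation}\label{eq:vol}
|B(x,r)|\le A\,|G|\,(r/D)^\alpha\qquad\text{for all $x$ and all $r\ge1$}
\end{equation}
forms a $c_0^\alpha A$-spread pair with $D$.
\end{lemma}
\begin{proof}
Busch, LaFortune and Tirthapura~\cite{BLT} construct in polynomial time,
for every planar graph and every $r$, a family satisfying (a) and (b)
whose sets have diameter at most $c_0r$. Then (c) follows
from~\eqref{eq:vol}. (In a rooted tree one can simply take, for each
vertex whose depth is a multiple of $\lceil r\rceil$, the first
$3\lceil r\rceil$ levels of the subtree rooted there.)
\end{proof}

\emph{Random trees.} We treat three families of trees $T_n$ with $n$
vertices, where $n$ runs through the possible sizes. Each comes with a
scaling constant $\chi$.
\begin{itemize}
\item[(S)] \emph{Simply generated trees}: Galton--Watson trees conditioned
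on their size, whose offspring variable $\xi$ has mean $1$, variance
$\sigma^2>0$, and a finite moment of some order $p>2$. Here $\chi=\sigma$.
Uniform labelled trees correspond to the Poisson law, with $\chi=1$.
\item[(P)] \emph{P\'olya trees}: uniform unlabelled non-plane rooted trees
with outdegrees in a fixed set $\Omega$, which contains $0$ and some
integer at least $2$.
\item[(F)] \emph{Free trees}: uniform unlabelled unrooted trees with
degrees in $\Omega+1$.
\end{itemize}
For (P) we use the representation of Panagiotou and
Stufler~\cite[\S\S4--5]{PS}. There is a random pair $(\xi,F)$, with $F$ a
rooted tree on $w\ge1$ vertices, that has the following properties. The
variable $\xi$ has mean $1$ and variance $\sigma^2>0$, and both $\xi$ and
$w$ have exponential tails. Grow a Galton--Watson tree, the
\emph{skeleton}, from independent copies $(\xi_v,F_v)$: the vertex $v$ has
$\xi_v$ children in the skeleton and is identified with the root of $F_v$.
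The resulting tree has $n$ vertices with probability $\Theta(n^{-3/2})$,
and conditionally on this event it is distributed as $T_n$. For (P) and
(F) we set $\chi=\sigma\sqrt{\E w}$.

The tree $Y_n$ is the case $\Omega=\{0,2\}$, with $2n-1$ vertices. As
recalled in~\cite{BF}, the generating function by leaves satisfies
$y(z)=z+\frac12y(z)^2+\frac12y(z^2)$, and at its radius of convergence
$\rho$ one has $y(\rho)=1$ and $y(\rho^2)=1-2\rho$. The three terms of the
equation give the law of $(\xi,F)$. A skeleton vertex is a leaf with
probability $\rho$, and has two skeleton children with probability
$\frac12$. Otherwise it carries two copies of one tree $t$, chosen with
probability proportional to $\rho^{2\,\mathrm{leaves}(t)}$, in which case
$w=4\,\mathrm{leaves}(t)-1$. Thus $\sigma=1$ and
\begin{equation}\label{eq:lambda}
\chi^2=\rho+\tfrac12+\tfrac12\bigl(4\rho^2y'(\rho^2)-y(\rho^2)\bigr)
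=2\rho+2\rho^2y'(\rho^2)=\lambda^2 .
\end{equation}

\emph{Analysis.} The link between $\beta$ and $\Lambda_k$ is the
\emph{density at scale $s$} of a map $f\colon X\to\R^k$, together with its
optimal value:
\[
\|f\|_s:=\sup_{Q\text{ of side }s}\frac{\mu(f\in Q)}{s^k},
\qquad
K_s(X):=\inf\{\|f\|_s:\ \Lip(f)\le1\}.
\]
For fixed $s$, the quantity $K_s$ only sees the macroscopic shape of
$G/D$. For $s$ somewhat below the edge length $1/D$, it is essentially
$\beta^k$. The problem is to show that it hardly varies in between.

\medskip
\emph{Plan.} Section~\ref{sec:fixed} deals with a fixed scale, and
Section~\ref{sec:fold} with the descent to small scales. They are combined
in Section~\ref{sec:approx}. Section~\ref{sec:vol} proves~\eqref{eq:vol}
for random trees and quadrangulations. The theorems are stated and proved
in Section~\ref{sec:asy}.

\section{Convergence at a fixed scale}\label{sec:fixed}

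No assumption on dimension is made in this section. Its outcome,
Proposition~\ref{prop:fixed}, contains the lower bound in all our limit
theorems.

\begin{lemma}\label{lem:sup}
For every space, $\Lambda_k(X)^k=\sup_{s>0}K_s(X)>0$.
\end{lemma}
\begin{proof}
If $f_*\mu\le\Leb$ and $L=\Lip(f)$, then $\|f/L\|_s\le L^k$ for all $s$.
Hence $K:=\sup_sK_s\le\Lambda_k^k$. Conversely, assume $K<\infty$. Fix
$x_0\in X$ and choose $1$-Lipschitz maps $f_j$ with $f_j(x_0)=0$ and
$\|f_j\|_{2^{-j}}\le K+1/j$. Subdividing cubes shows that
$\|f_j\|_{2^{-i}}\le K+1/j$ for all $i\le j$. Since $X$ is separable, a
subsequence converges pointwise to a $1$-Lipschitz map $f$. Fatou's lemma
gives $\mu(f\in Q)\le K\Leb(Q)$ for every open cube $Q$ of side $2^{-i}$,
in any position. The convolution of $f_*\mu$ with the uniform law on
$(0,2^{-i})^k$ thus has density at most $K$, and letting $i\to\infty$
yields $f_*\mu\le K\Leb$. So $K>0$, and the map $K^{1/k}f$ shows that
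$\Lambda_k^k\le K$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
If $X$ and $Y$ are at Gromov--Prokhorov distance less than $\omega$, then
\[
s^kK_s(Y)\le(s+2\omega)^kK_{s+2\omega}(X)+\omega .
\]
\end{lemma}
\begin{proof}
Embed both spaces in a metric space where the measures are at Prokhorov
distance less than $\omega$. A $1$-Lipschitz map $f$ on $X$ extends to a
$1$-Lipschitz map on the whole space: apply
$z\mapsto\inf_{x\in X}(f(x)+\dist(x,z))$ to each coordinate. If $Q$ has
side $s$, the open $\omega$-neighbourhood of $f^{-1}(Q)$ is mapped into a
cube $Q'$ of side $s+2\omega$. Therefore
$\mu_Y(f\in Q)\le\mu_X(f\in Q')+\omega$.
\end{proof}

\begin{lemma}[From layouts to maps]\label{lem:map}
There is a $1$-Lipschitz map $f$ on $G/D$ such that, for all $s>0$,
\[
\|f\|_s^{1/k}\le\beta(G,D)+s^{-1}|G|^{-1/k}.
\]
\end{lemma}
\begin{proof}
Take $f=\pi/(Db_k)$, where $\pi$ is an optimal layout. This is an
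injection into a lattice of mesh $1/(Db_k)$, and a cube of side $s$
contains at most $(sDb_k+1)^k$ points of that lattice.
\end{proof}

\begin{proposition}[Convergence at a fixed scale]\label{prop:fixed}
The functional $\Lambda_k$ is lower semicontinuous, hence measurable. If
$G_n/D_n\to X$ and $|G_n|\to\infty$, then for every $s>0$,
\[
\limsup_n K_s(G_n/D_n)\le\Lambda_k(X)^k\le\liminf_n\beta(G_n,D_n)^k .
\]
\end{proposition}
\begin{proof}
Let $X_n\to X$, at distances less than $\omega_n\to0$.
Lemmas~\ref{lem:sup} and~\ref{lem:stab} give
$\limsup K_s(X_n)\le\Lambda_k(X)^k$. Exchanging the two spaces gives
$K_s(X)\le\liminf K_{s+2\omega_n}(X_n)$. The right side is at most
$\liminf\Lambda_k(X_n)^k$ by Lemma~\ref{lem:sup}. For $X_n=G_n/D_n$, it is
also at most $\liminf\beta(G_n,D_n)^k$ by Lemma~\ref{lem:map}. Take the
supremum over $s$.
\end{proof}

\section{Descent to small scales}\label{sec:fold}

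In this section and the next, $(G,D)$ is $A$-spread and $X=G/D$. The
positive constants $C,c,s_0$ depend only on $k,\alpha,M,A$, and $C,c$ may
change from line to line. Set
\[
\gamma=\frac12\Bigl(1+\frac\alpha k\Bigr)>1,\qquad
\kappa=\frac\alpha\gamma>k,\qquad
\delta=\frac{\kappa-k}{\kappa+3}\in(0,1).
\]
Suppose that $f$ has density $K$ at scale $s$. If we add to $f$ a random
vector uniform on $[0,s]^k$, the \emph{expected} image measure has density
at most $K$ at all scales. We shall make this vector depend on the point,
slowly enough to preserve the Lipschitz constant, and fast enough for the
image measure to be close to its expectation. The inequality $\kappa>k$
leaves room for both.

Let $D^{-\gamma}\le s\le1$, and put $\eta=s^\delta$ and $R=s^{1-\delta}$.
Let $(U_i)$ be the family given by (a)--(c) for $r=\max(1,RD)$. Every ball
of radius $R$ in $X$ lies in some $U_i$. Since $D^{-\gamma}\le R\le1$, we
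also have
\begin{equation}\label{eq:mass}
\mu(U_i)\le A\max(R,1/D)^\alpha\le AR^\kappa .
\end{equation}
Let the $\theta_i$ be independent and uniform on $[0,2s]^k$, and define
\[
\varphi_i(x)=\min\Bigl(1,\frac{\dist(x,X\setminus U_i)}R\Bigr),
\qquad
g(x)=\Psi\Bigl(\sum_i\varphi_i(x)\,\theta_i\Bigr).
\]
Here $\Psi$ replaces each coordinate by its distance to $2s\Z$, and
$\varphi_i=1$ if $U_i=X$.

\begin{lemma}[The perturbation]\label{lem:g}
One always has $\Lip(g)\le4M\eta$. For each $x$, the vector $g(x)$ is
uniform on $[0,s]^k$, and it depends only on the $\theta_i$ such that
$x\in U_i$.
\end{lemma}
\begin{proof}
The function $\varphi_i$ is $1/R$-Lipschitz and vanishes outside $U_i$.
At most $2M$ of these functions are nonzero at one of two given points,
and $\Psi$ is $1$-Lipschitz. So $\Lip(g)\le2M\cdot2s/R=4M\eta$. For each
$x$, some $U_i$ contains $B(x,R)$, and then $\varphi_i(x)=1$. The argument
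of $\Psi$ is therefore the sum of $\theta_i$ and an independent vector, so
it is uniform modulo $2s\Z^k$. Its image under $\Psi$ is uniform on
$[0,s]^k$.
\end{proof}

To \emph{fold} a $1$-Lipschitz map $f$ at scale $s$ is to replace it by
$f'=(f+g)/(1+4M\eta)$, which is again $1$-Lipschitz.

\begin{lemma}[One fold]\label{lem:fold}
There is $s_0\le1/4$ such that, if $D^{-\gamma}\le s\le s_0$, then with
probability at least $1-s$,
\[
1+\|f'\|_{s/2}\le(1+Cs^\delta)(1+\|f\|_s).
\]
\end{lemma}
\begin{proof}
Let $K=\|f\|_s$ and $u=s/2+(2M+1)\eta s$. For $s_0$ small, $u\le s$. For
$a\in\eta s\Z^k$, put
\[
Q_a=a+[0,u)^k,\qquad Z_a=\mu(f+g\in Q_a).
\]
A cube of side $s/2$, once multiplied by $1+4M\eta$, lies in some $Q_a$.
Hence $\|f'\|_{s/2}\le(2/s)^k\sup_aZ_a$.

$(i)$ \emph{The mean.} By Lemma~\ref{lem:g} and Fubini's theorem,
\[
\E Z_a=s^{-k}\int_{Q_a}\mu\bigl(f\in y+[-s,0)^k\bigr)\,dy\le Ku^k .
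\]

$(ii)$ \emph{Fluctuations.} Only the points of
$E_a=\{f\in a+[-s,s)^k\}$ can contribute to $Z_a$, and
$\mu(E_a)\le2^kKs^k$. Changing $\theta_i$ changes $Z_a$ by at most
$c_i=\mu(U_i\cap E_a)$. By (b) and~\eqref{eq:mass},
\[
\sum_ic_i^2\le AR^\kappa\cdot M\mu(E_a)\le CKR^\kappa s^k .
\]
Let $z=\eta(1+K)s^k$. The bounded differences inequality~\cite{McD} gives
\[
\Pr(Z_a>Ku^k+z)\le\exp\Bigl(-\frac{2z^2}{\sum_ic_i^2}\Bigr)
\le\exp\bigl(-c\,\eta^2s^kR^{-\kappa}\bigr)=\exp(-cs^{-\delta}),
\]
because $2\delta+k-(1-\delta)\kappa=-\delta$.

$(iii)$ \emph{Union bound.} The event above is empty unless $\mu(E_a)>z$.
A point belongs to at most $(3/\eta)^k$ of the sets $E_a$. So at most
$(3/\eta)^k/z\le3^ks^{-2k-1}$ values of $a$ are concerned. For $s_0$
small, $3^ks^{-2k-1}\exp(-cs^{-\delta})\le s$. With probability at least
$1-s$ we therefore have
\[
\|f'\|_{s/2}\le K\bigl(1+(4M+2)\eta\bigr)^k+2^k\eta(1+K),
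\]
which implies the claim.
\end{proof}

\begin{proposition}[Descent below the edge length]\label{prop:descent}
Let $f$ be $1$-Lipschitz and $D^{-\gamma}\le s\le s_0$. Fold $f$
independently at the scales $s,s/2,\dots,2t$, where $t$ is the first
number of the form $2^{-j}s$ below $D^{-\gamma}$. With probability at
least $1-2s$, the resulting map $f^*$ satisfies
\[
1+\|f^*\|_t\le(1+Cs^\delta)(1+\|f\|_s).
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:fold} at each step, conditionally on the previous
ones. The probabilities of failure add up to at most $2s$, and
$\prod_{j\ge0}(1+C(2^{-j}s)^\delta)=1+O(s^\delta)$.
\end{proof}

\section{Main approximation}\label{sec:approx}

It remains to turn a map of controlled density into an injection.

\begin{lemma}[Rounding]\label{lem:round}
Given $t>0$ and a $1$-Lipschitz map $f$ on $G/D$, one can construct a
layout whose dilation, multiplied by $D|G|^{-1/k}$, is at most
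\[
\bigl(\|f\|_t^{1/k}+t^{-1}|G|^{-1/k}\bigr)(1+2Dt).
\]
\end{lemma}
\begin{proof}
Let $m\le|G|\,t^k\|f\|_t$ be the largest number of vertices sent into one
of the cubes $ta+[0,t)^k$, $a\in\Z^k$, and let $q=\lceil m^{1/k}\rceil$.
Place the vertices of the cube with index $a$ at distinct points of
$qa+\{0,\dots,q-1\}^k$. The indices of two neighbours differ by at most
$1/(Dt)+1$, so the dilation is at most $q\,(1/(Dt)+2)$.
\end{proof}

\begin{proposition}[Main approximation]\label{prop:main}
Let $\tau=\min(\delta,\gamma-1)$ and $1/D\le s\le s_0$.

$(i)$ From any $1$-Lipschitz map $f$, folding and rounding produce, with
probability at least $1-2s$, a layout of dilation $\beta'|G|^{1/k}/D$,
where
\[
1+\beta'^{\,k}\le(1+Cs^\tau)(1+\|f\|_s).
\]

$(ii)$ One has $\beta(G,D)\le C$ and
$\bigl|\beta(G,D)^k-K_s(G/D)\bigr|\le Cs^\tau$.
\end{proposition}
\begin{proof}
$(i)$ Round the map $f^*$ of Proposition~\ref{prop:descent} at the scale
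$t\in[D^{-\gamma}/2,D^{-\gamma})$. By~\eqref{eq:size} and the identity
$\alpha/k-\gamma=\gamma-1$, both $Dt$ and $t^{-1}|G|^{-1/k}$ are at most
$CD^{1-\gamma}\le Cs^\tau$. Hence
$\beta'^{\,k}\le\|f^*\|_t+Cs^\tau(1+\|f^*\|_t)$, and the claim follows.

$(ii)$ Part $(i)$, applied to $f=0$ at scale $s_0$, gives $\beta\le C$.
By~\eqref{eq:size} again,
\begin{equation}\label{eq:mesh}
s^{-1}|G|^{-1/k}\le Cs^{\alpha/k-1}\le Cs^\tau .
\end{equation}
Lemma~\ref{lem:map} then gives $K_s\le\beta^k+Cs^\tau\le C$. Taking the
infimum over $f$ in $(i)$ gives $\beta^k\le K_s+Cs^\tau$.
\end{proof}

\section{The volume of balls}\label{sec:vol}

We now verify~\eqref{eq:vol} for our random graphs. The bound must hold
for all centres and radii at once, with no logarithmic loss at the largest
scales. Say that it holds \emph{tightly} if its probability $P_n(A)$
satisfies $\lim_{A\to\infty}\liminf_nP_n(A)=1$. For trees, it suffices to
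count triples of nearby vertices.

\begin{lemma}[Trees with prescribed degrees]\label{lem:triples}
Fix integers $\xi_1,\dots,\xi_N\ge0$ with sum $N-1$, and rooted trees
$F_v$ with $w_v\ge1$ vertices. Assume that $e_v=\xi_v+w_v$ satisfies
\[
\sum_ve_v^2\le LN,\qquad\max_ve_v\le N^{1/2-\zeta},
\]
where $0<\zeta<1/2$. Let $S$ be uniform among the plane trees on
$\{1,\dots,N\}$ in which each $v$ has $\xi_v$ children, and let $T$ be
obtained by identifying each $v$ with the root of $F_v$. Then $T$
satisfies~\eqref{eq:vol}, with $D=\sqrt{|T|}$ and $\alpha=1+\zeta/3$, with
probability at least $1-CA^{-3}$. Here $C$ depends only on $L$ and $\zeta$.
\end{lemma}
\begin{proof}
By the cycle lemma, there are $(N-1)!$ possible trees $S$. Fix a rooted
tree on $m$ of the vertices, and specify the rank of each of its non-root
vertices among the children of its parent in $S$. Contracting this pattern
to a single vertex shows that exactly $(N-m)!$ trees contain it. For
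$m\le4\sqrt N$, its probability is therefore
\begin{equation}\label{eq:pattern}
\frac{(N-m)!}{(N-1)!}\le CN^{1-m}.
\end{equation}

Let $1\le r\le\sqrt N$ be an integer, and let $V(r)$ be the largest total
weight $\sum w_v$ of a ball of radius $r$ in $S$. This bounds the size of
every ball of radius $r$ in $T$. Moreover $V(r)^3$ is at most the sum of
$w_{v_1}w_{v_2}w_{v_3}$ over the triples, with repetitions allowed, that
span a subtree of $S$ with at most $3r+1$ vertices.

Classify the triples by the \emph{shape} of that subtree. A shape is a
plane tree with three marks, rooted at their last common ancestor. Suppose
it has $m$ vertices, and that vertex $i$ has $c_i$ children and $m_i$
marks. By~\eqref{eq:pattern}, its expected contribution is at most
\[
CN\prod_{i=1}^m\Bigl(\frac1N\sum_v\xi_v^{c_i}w_v^{m_i}\Bigr).
\]
The numbers $p_i=c_i+m_i$ are positive and add up to $m+2$, and $p_i\ge2$
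at the root. An unmarked vertex with one child gives a factor at most $1$.
There are at most five other vertices. Each gives a factor at most $L$ if
$p_i\le2$, and at most $LN^{1/2-\zeta}$ if $p_i=3$.

Either the root and one other vertex have $p_i=2$, or the root has
$p_i=3$. Up to finitely many choices, the shape is determined by four path
lengths in the first case and by three in the second. With
$x=r/\sqrt N\ge N^{-1/2}$, we obtain
\[
\E\,V(r)^3\le CN\bigl(r^4+r^3N^{1/2-\zeta}\bigr)\le CN^3x^{3+2\zeta},
\qquad\text{so}\qquad
\Pr\bigl(V(r)>ANx^\alpha\bigr)\le CA^{-3}x^\zeta .
\]
Sum over the powers of two $r\le\sqrt N$. Any radius up to $\sqrt N/2$ can
be rounded up to one of these, and for larger radii the trivial bound
$|T|$ suffices. Since $N\le|T|\le LN$, these steps only change $A$ by a
constant factor.
\end{proof}

\begin{proposition}[Random trees]\label{prop:trees}
In each of the families \textup{(S)}, \textup{(P)}, \textup{(F)}, with
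$D_n=\sqrt n/\chi$, one has $T_n/D_n\Rightarrow\T$, and~\eqref{eq:vol}
holds tightly for some $\alpha>1$.
\end{proposition}
\begin{proof}
(S) The convergence is Aldous's theorem~\cite{A3}. The multiset of
outdegrees is that of $n$ independent copies of $\xi$ conditioned to have
sum $n-1$. By the local limit theorem, the conditional law of one copy is
at most a constant times the law of $\xi$. So $\E\sum_v(\xi_v+1)^p=O(n)$.
Given the multiset, the tree is uniform. Lemma~\ref{lem:triples} applies
with $w_v=1$ and any $\zeta<1/2-1/p$, outside an event of probability
$O(1/L)+o(1)$.

(P) The convergence is proved in~\cite{PS} without the measure; we include
the argument that supplies it. Generate the skeleton in depth-first order
from an independent sequence $(\xi_i,F_i)$. Let $\varepsilon>0$, and let
$\psi$ be a function of polynomial growth. All moments being finite, we
have, outside an event of probability $o(n^{-3/2})$,
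\[
\max_{i\le n}(\xi_i+w_i)\le\log^2n,\qquad
\max_{\sqrt n\le m\le n}
\Bigl|\frac1m\sum_{i\le m}\psi(\xi_i,w_i)-\E\psi(\xi,w)\Bigr|\le\varepsilon .
\]
These bounds thus hold with probability $1-o(1)$ after conditioning on the
total size $n$. The first shows that the size $N$ of the skeleton is at
least $\sqrt n$. The second, with $\psi=w$, gives $N/n\to1/\E w$. Given
the multiset of the pairs $(\xi_i,F_i)$, $i\le N$, their arrangement in a
plane tree is uniform. Taking $\psi=(\xi+w)^2$, we see that
Lemma~\ref{lem:triples} applies with $\zeta=1/4$.

Furthermore, the empirical law of the $\xi_i$ converges to that of $\xi$,
together with its second moment, and $\max\xi_i=o(\sqrt N)$. Under these
conditions, Broutin and Marckert~\cite{BM} show that the depth-first
height process of the skeleton, multiplied by $\sigma/\sqrt N$, converges
in law to $2\ee$ for the uniform norm. A uniform vertex of $T_n$ lies
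within distance $\log^2n$ of the skeleton vertex that carries it. Given
the tree, the depth-first index of that vertex, divided by $N$, is
asymptotically uniform on $[0,1]$, again by the bound for $\psi=w$. Hence
sampled distances converge to those of $\T$.

(F) By~\cite[Theorem~1.3]{St}, up to an error $o(1)$ in total variation,
$T_n$ is obtained by attaching a tree of stochastically bounded size at
the root of a tree which, given its size, is of type (P). This preserves
the convergence. It also preserves~\eqref{eq:vol}, since $\alpha<2$ implies
$n(r/\sqrt n)^\alpha\ge1$.
\end{proof}

Let $Q_n$ be a uniform rooted planar quadrangulation with $n$ faces. It has
$n+2$ vertices and $2n$ edges. Here an exponential moment gives every
exponent below the dimension.

\begin{proposition}[Random quadrangulations]\label{prop:maps}
For every $\alpha\in(0,4)$, the graphs $Q_n$ satisfy~\eqref{eq:vol} tightly,
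with $D_n=n^{1/4}$.
\end{proposition}
\begin{proof}
Fix an integer $1\le r\le n^{1/4}$. Label a plane tree by giving its root
the label $2r+1$ and its edges independent increments uniform on
$\{-1,0,1\}$. Let $\mathcal P$ be the event that all labels are positive,
and let $Z$ count the vertices with label at most $4r$. Write $p_n(m)$ for
the probability of $\mathcal P\cap\{Z\ge m\}$ when the tree is uniform
with $n$ edges.

$(i)$ \emph{From maps to trees.} Choose a uniform vertex $v_*$ of $Q_n$.
The Cori--Vauquelin--Schaeffer bijection~\cite{CS} produces a uniform
labelled tree on the other vertices. Its root is an endpoint of the root
edge, and its labels are the distances to $v_*$, up to an additive
constant. The law of $Q_n$ is unchanged if the root is resampled among the
$4n$ oriented edges. If some ball of radius $r$ has at least $m$ vertices,
then with conditional probability at least $m^2/(12n^2)$ it contains both
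$v_*$ and the origin of the new root. The additive constant then lies in
$[0,2r]$, so $\mathcal P$ holds and $Z\ge m-1$. Therefore
\begin{equation}\label{eq:cvs}
\Pr\bigl(\max_x|B(x,r)|\ge m\bigr)\le12\,(n/m)^2\,p_n(m-1).
\end{equation}

$(ii)$ \emph{Trees of free size.} Consider instead the Galton--Watson tree
with offspring law $(2^{-i-1})_{i\ge0}$. Put
\[
h_\ell=\frac1{(\ell+4r)(\ell+4r+1)},\qquad
u=1+\tfrac12h_{4r}^2\ge\exp(c/r^4).
\]
Let $F_{j,\ell}=\E[u^Z;\,\mathcal P,\ \text{height}<j]$ when the root label
is $\ell$. Then $F_{0,\ell}=F_{j,0}=0$, and for $\ell\ge1$,
\[
F_{j+1,\ell}=\frac{u^{\mathbf 1\{\ell\le4r\}}}
{2-\frac13(F_{j,\ell-1}+F_{j,\ell}+F_{j,\ell+1})},
\]
as long as the denominator is positive. Direct computation gives
\[
\tfrac13(h_{\ell-1}+h_\ell+h_{\ell+1})\ge h_\ell+2h_\ell^2,\qquad
(1-h_\ell)(1+h_\ell+2h_\ell^2)\ge1+\tfrac12h_\ell^2\ge u^{\mathbf 1\{\ell\le4r\}}.
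\]
By induction on $j$, we get $F_{j,\ell}\le1-h_\ell$, so that
$\E[u^Z;\mathcal P]\le1$. On the other hand, the formula of Bouttier,
Di~Francesco and Guitter~\cite{BDG} gives
$\Pr(\mathcal P)=1-2/((\ell+1)(\ell+2))$. With $\ell=2r+1$, it follows that
$\E[u^Z-1;\mathcal P]\le r^{-2}$. Hence, for $y\ge2$,
\begin{equation}\label{eq:free}
\Pr\bigl(\mathcal P,\ Z\ge(y-1)r^4\bigr)\le Cr^{-2}e^{-cy}.
\end{equation}

$(iii)$ \emph{Fixing the size.} Luczak and Winkler~\cite{LW} showed that
uniform binary trees can be grown one node at a time. By the rotation
correspondence, uniform plane trees can be grown one leaf at a time.
Removing a leaf preserves $\mathcal P$ and lowers $Z$ by at most one.
Thus $p_n(yr^4-1)\le p_{n-j}((y-1)r^4)$ for $0\le j<r^4$. The
Galton--Watson tree has $n-j$ edges with probability at least $cn^{-3/2}$,
and it is then uniform. Summing over $j$ and using~\eqref{eq:free}, we get
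$p_n(yr^4-1)\le C(n/r^4)^{3/2}e^{-cy}$. By~\eqref{eq:cvs},
\[
\Pr\bigl(\max_x|B(x,r)|\ge yr^4\bigr)\le C\,(n/r^4)^{7/2}e^{-cy}.
\]
Take $y=A(n/r^4)^{1-\alpha/4}$ and sum over the powers of two
$r\le n^{1/4}$. The sum tends to $0$ as $A\to\infty$, uniformly in $n$.
The other radii are treated as in Lemma~\ref{lem:triples}.
\end{proof}

\section{Asymptotic analysis and limit laws}\label{sec:asy}

We can now compare the bandwidth of a graph with that of its scaling
limit.

\begin{theorem}[Continuity of bandwidth]\label{th:main}
Fix $\alpha>k$ and $M$, and let $D_n\to\infty$. Let $G_n$ be random graphs
such that $G_n/D_n\Rightarrow X$ in the Gromov--Prokhorov sense, and
\[
\lim_{A\to\infty}\liminf_{n\to\infty}
\Pr\bigl((G_n,D_n)\text{ is $A$-spread}\bigr)=1 .
\]
Then $0<\Lambda_k(X)<\infty$ almost surely and, jointly with the
convergence of the spaces,
\[
\frac{D_n\,b_k(G_n)}{|G_n|^{1/k}}\Longrightarrow\Lambda_k(X).
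\]
\end{theorem}
\begin{proof}
Assume first that the graphs are deterministic and $A$-spread for a fixed
$A$, and write $\beta_n=\beta(G_n,D_n)$. By~\eqref{eq:size},
$|G_n|\to\infty$. For $s\le s_0$, Propositions~\ref{prop:fixed}
and~\ref{prop:main} give
\[
\Lambda_k(X)^k\le\liminf\beta_n^k\le\limsup\beta_n^k
\le\limsup K_s(G_n/D_n)+Cs^\tau\le\Lambda_k(X)^k+Cs^\tau .
\]
Letting $s\to0$ proves that $\beta_n\to\Lambda_k(X)$. The limit is finite
because $\beta_n\le C$, and positive by Lemma~\ref{lem:sup}.

In general, let $A_n$ be the least integer for which $(G_n,D_n)$ is
$A_n$-spread. The sequence $(A_n)$ is tight. So every subsequence has a
further subsequence along which $(G_n/D_n,A_n)$ converges in law.
Skorokhod's representation makes this convergence almost sure, and the
deterministic case applies.
\end{proof}

The condition $\alpha>k$ cannot be weakened to $\alpha\ge k$. Indeed, take
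a path on $n$ vertices and attach three extra leaves to one inner vertex.
With $D_n=n$, these graphs satisfy~\eqref{eq:vol} with $\alpha=1$ and
converge to $[0,1]$, for which $\Lambda_1=1$. Yet their bandwidth is at
least $3$.

\begin{theorem}[Limit law of bandwidth]\label{th:trees}
In each of the families \textup{(S)}, \textup{(P)}, \textup{(F)},
\[
\frac{b(T_n)}{\sqrt n}\Longrightarrow\chi\,\Lambda,
\]
where $\Lambda=\Lambda_1(\T)$ is almost surely positive and finite. For
binary unlabelled trees with $n$ leaves,
$b(Y_n)/\sqrt n\Rightarrow\lambda\sqrt2\,\Lambda$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:main} with $k=1$. Its hypotheses are given by
Proposition~\ref{prop:trees} and Lemma~\ref{lem:planar}. The constant for
$Y_n$ comes from~\eqref{eq:lambda}.
\end{proof}

We have no closed form for the law of $\Lambda$. It can, however, be
bounded on both sides by means of the theta law of the height.

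\begin{theorem}[Moments and tails]\label{th:moments}
In the families \textup{(S)} and \textup{(P)}, for every $r>0$,
\[
\E[b(T_n)^r]\sim\chi^r\,\E[\Lambda^r]\,n^{r/2}.
\]
In particular, the average bandwidth of labelled trees on $n$ vertices is
asymptotic to $\E[\Lambda]\sqrt n$. One has
$3/(4\sqrt{2\pi})\le\E[\Lambda]\le\sqrt{\pi/2}$. As $x\to\infty$, both
$\Pr(\Lambda>x)$ and $\Pr(\Lambda<1/x)$ are $\exp(-\Theta(x^2))$.
\end{theorem}
\begin{proof}
Numbering level by level shows that $b(T_n)\le2W_n$, where $W_n$ is the
width. By~\cite{ADJ} and~\cite[Theorem~1.2]{PS},
$\Pr(W_n\ge x\sqrt n)\le Ce^{-cx^2}$ uniformly in $n$. So all powers of
$b(T_n)/\sqrt n$ are uniformly integrable.

Let $m=\max\ee$. A continuous measure-preserving map from $\T$ to $[0,1]$
is onto, so $\Lambda\ge1/\diam\T\ge1/(4m)$. The distance to the root is
$1$-Lipschitz and sends $\mu$ to the occupation measure of $2\ee$. Hence
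$\Lambda\le W$, where $W$ is the maximal density of that measure, and $W$
has the same law as $m$~\cite{BY}. The bounds on the mean follow from
$\E m=\sqrt{\pi/2}$, from $\E\diam\T=\frac43\sqrt{2\pi}$~\cite{A2}, and
from Jensen's inequality. Furthermore,
\begin{align*}
\Pr(m<1/(4x))&\le\Pr(\Lambda>x)\le\Pr(m>x),\\
\Pr(m<1/x)&\le\Pr(\Lambda<1/x)\le\Pr(m>x/4).
\end{align*}
The theta law of $m$ satisfies $\log\Pr(m>x)\sim-2x^2$ and
$\log\Pr(m<1/x)\sim-\pi^2x^2/2$, which gives the tails.
\end{proof}

Le Gall~\cite{LG1} and Miermont~\cite{Mi} proved that $Q_n/(8n/9)^{1/4}$
converges to the Brownian sphere $\mathcal S$; see~\cite{LG2} for the
version with measures. Theorem~\ref{th:main}, Lemma~\ref{lem:planar} and
Proposition~\ref{prop:maps} therefore give the following.

\begin{theorem}[Random quadrangulations]\label{th:maps}
For $k=1,2,3$,
\[
n^{1/4-1/k}\,b_k(Q_n)\Longrightarrow(9/8)^{1/4}\Lambda_k(\mathcal S),
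\]
and the limit is almost surely positive and finite.
\end{theorem}

The ranges of $k$ in Theorems~\ref{th:trees} and~\ref{th:maps} are best
possible. The spaces $\T$ and $\mathcal S$ have zero Hausdorff measure in
dimensions $2$ and $4$ respectively~\cite{DLG,LG3}, whereas a map with
$f_*\mu\le\Leb$ has an image of positive volume. So
$\Lambda_k(\T)=\infty$ for $k\ge2$ and $\Lambda_k(\mathcal S)=\infty$ for
$k\ge4$, and by Proposition~\ref{prop:fixed} the normalized dilation then
tends to infinity in probability. We do not know the exact order of
$b_2(T_n)$.

Planarity plays no role in Theorem~\ref{th:main}. Consider supercritical
Bernoulli bond percolation on $\Z^d$, $d\ge2$, with infinite cluster
$\mathcal C$ of density $\vartheta$. By Garet and Marchand~\cite{GM}, there
is a norm $\nu$ such that, almost surely on $\{0\in\mathcal C\}$, the graph
distance satisfies $\dist_{\mathcal C}(0,y)\sim\nu(y)$ as $y\to\infty$ in
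$\mathcal C$.

\begin{theorem}[Supercritical percolation]\label{th:perc}
Let $G_L$ be the largest component of the open subgraph of
$\{1,\dots,L\}^d$. For $1\le k<d$, almost surely,
\[
\lim_{L\to\infty}L^{1-d/k}\,b_k(G_L)
=\vartheta^{1/k}\,\Lambda_k\bigl([0,1]^d,\nu,\Leb\bigr)\in(0,\infty).
\]
\end{theorem}
\begin{proof}
Fix a small $\varepsilon>0$. Call $x\in\mathcal C$ \emph{good} if
$|\dist_{\mathcal C}(x,y)-\nu(y-x)|\le\varepsilon\nu(y-x)+H$ for all
$y\in\mathcal C$. For $H$ large, good sites have density at least
$(1-\varepsilon)\vartheta$. By the ergodic theorem, both the good sites
and the sites of $\mathcal C$ become equidistributed in the box. In
particular, every point of the box is within $o(L)$ of a good site.

Let $x,y$ be good sites at distance at least $\varepsilon L$ from the
boundary. Cut the segment $[x,y]$ into $J$ equal parts, move the division
points to nearest good sites, and join consecutive ones by shortest open
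paths. If $J=J(\varepsilon)$ is large, these paths have length less than
$\varepsilon L/2$, so they stay in the box. Their total length is at most
$(1+\varepsilon)\nu(y-x)+o(L)$. All such good sites therefore lie in one
component of the box, where their distances are $\nu(y-x)+O(\varepsilon L)$.

These sites number $(\vartheta-O(\varepsilon))L^d$, which leaves
$O(\varepsilon L^d)$ sites of $\mathcal C$ in the box. A component
disjoint from $\mathcal C$ has size $o(L^d)$, because the density of sites
in finite clusters of size more than $j$ tends to $0$ as $j\to\infty$. So
the component just found is $G_L$. Letting $\varepsilon\to0$ gives
$|G_L|\sim\vartheta L^d$ and $G_L/L\to([0,1]^d,\nu,\Leb)$.

Finally, for $q=\lceil r\rceil$, the traces on $G_L$ of the cubes
$qa+[0,3q)^d$, $a\in\Z^d$, satisfy (a)--(c) with $D=L$, $\alpha=d$,
$M=3^d$ and bounded $A$. The deterministic case of Theorem~\ref{th:main}
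concludes the proof.
\end{proof}

The construction is effective. In the last statement, operations on real
numbers and draws of uniform variables have unit cost.

\begin{theorem}[Asymptotically optimal layouts]\label{th:algo}
In each model of Theorems~\ref{th:trees}, \ref{th:maps}
and~\ref{th:perc}, a randomized polynomial-time algorithm outputs a layout
whose dilation, divided by the optimal one, tends to $1$ in probability.
\end{theorem}
\begin{proof}
Work in $G/D$, and sample $J=\lceil\log\log|G|\rceil$ uniform vertices
$x_1,\dots,x_J$. A \emph{candidate} is a map each of whose $k$ coordinates
has the form
\[
x\mapsto\min_{i\le j}\bigl(a_i+\dist(x,x_i)\bigr),
\qquad j\le J,\quad a_i\in J^{-1}\Z\cap[-J,J].
\]
Candidates are $1$-Lipschitz, and there are $|G|^{o(1)}$ of them. Fold and
round each candidate from each starting scale $s=2^{-i}\in[1/D,1]$, and
return the best layout found. In all our models the families $(U_i)$ are
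computable in polynomial time, so the running time is polynomial.

For the analysis, fix $A$, work on the event that these families satisfy
(c) with constant $A$, and write $\beta=\beta(G,D)$. Fix $s=2^{-i}\le s_0$
and put $\omega=s^{k+1}$. In the limit space, the probability that a
sampled point is at distance at least $\omega$ from $j$ other sampled
points tends to $0$ as $j\to\infty$. By Markov's inequality and the
convergence of sampled distances, we can thus fix $j$ so that the
following holds with probability at least $1-s$ for large sizes: the balls
$B(x_i,\omega)$, $i\le j$, cover all but a fraction $\omega$ of the
vertices, and their centres are within $J-1$ of one another.

Let $f$ be the map of Lemma~\ref{lem:map}, translated so that $f(x_1)=0$.
Rounding the values $f(x_i)$, $i\le j$, gives a candidate $\tilde f$ with
$|\tilde f-f|\le2\omega+1/J\le3\omega$ on these balls. Hence,
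by~\eqref{eq:mesh} and the bound $\beta\le C$,
\[
\|\tilde f\|_s\le(1+6\omega/s)^k\,\|f\|_{s+6\omega}+\omega s^{-k}
\le\beta^k+Cs^\tau .
\]
By Proposition~\ref{prop:main}$(i)$, with probability at least $1-2s$ this
candidate yields a layout with $\beta'^{\,k}\le\beta^k+Cs^\tau$. Let the
size tend to infinity, then $s\to0$, then $A\to\infty$. Since $\beta$
converges in law to a positive limit, the result follows.
\end{proof}

\end{document}
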